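\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\AP}{\overline{A}_g^P}
\newcommand{\oR}{\overline{R}_{g+1}}
\newcommand{\oFS}{\overline{FS}}

\begin{document}

\title[The indeterminacy locus of the Prym map]{The indeterminacy locus of the Prym map to the perfect cone compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

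\begin{abstract}
We give a short proof of the theorem of Casalaina-Martin, Grushevsky, Hulek, and Laza that describes, up to codimension six, the indeterminacy locus of the Prym map to the perfect cone compactification. One averaging formula for quadratic forms replaces their enumeration of degenerations, their explicit Gram matrices, and their use of the theorems of Vologodsky and of Melo and Viviani. With two more elementary lemmas we remove the restriction on the codimension: in every genus the indeterminacy locus is the closure of the locus of Friedman--Smith covers with four or six nodes. This answers a question of the same four authors.
\end{abstract}

\maketitle

\section*{Introduction}
The Torelli map extends from the moduli space of stable curves to two of the classical toroidal compactifications of $A_g$. For the second Voronoi compactification this is due to Mumford and Namikawa (see \cite{nam}), and for the perfect cone compactification $\AP$ to Alexeev and Brunyate \cite{ab}. The latter result comes down to finding a metric on the first cohomology of a graph in which all non-zero co-edges are shortest lattice vectors. Melo and Viviani \cite{MV} extended it from graphs to regular matroids, using Seymour's decomposition theorem.

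The Prym map, viewed as a rational map on Beauville's space $\oR$ of admissible double covers \cite{b}, behaves differently. Friedman and Smith \cite{fs} found the basic obstruction, in covers consisting of two smooth invariant curves that meet in $n$ pairs of exchanged nodes. Let $FS_n\subseteq \oR$ be the locus of these covers. By the work of Alexeev, Birkenhake, and Hulek \cite{abh} and of Vologodsky \cite{vol}, the indeterminacy locus for the second Voronoi compactification is $\bigcup_{n\ge 2}\oFS_n$. For the map
$$P_g^P:\oR\dashrightarrow \AP,$$
Casalaina-Martin, Grushevsky, Hulek, and Laza \cite[Thm.~7.1]{CGHL} showed that the indeterminacy locus $\Ind(P^P_g)$ contains $\oFS_2\cup\oFS_3$, and that the rest of it has codimension at least $6$ and lies in the boundaries of the loci $FS_n$, $n\ge 4$. They asked whether this rest is empty \cite[Question~7.4]{CGHL}. Frinak \cite{frinak} raised the bound to $10$ for $\overline R_5$ by computational methods; for this, and for the recent state of the problem, we rely on the account in \cite[\S 1]{zak}. The present paper contains:

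\begin{itemize}
\item A short proof of the whole of \cite[Thm.~7.1]{CGHL} (Theorem \ref{teoSix}), including the combinatorial criterion \cite[Thm.~5.6(2)]{CGHL} on which it rests (Proposition \ref{proCrit}).
\item A proof that $\Ind(P_g^P)=\oFS_2\cup\oFS_3$ for all $g\ge 1$ (Theorem \ref{teoAll}).
\end{itemize}
We do not revisit the partial resolution of the Prym map in \cite[\S 8]{CGHL}.

\smallskip

The proof in \cite{CGHL} has two parts. Away from the closures of the Friedman--Smith loci it combines \cite{abh}, \cite{vol}, and \cite{MV}, and so depends on \cite{ab} and on Seymour's theorem. On these closures it lists five kinds of further degeneration, computes their monodromy cones, and exhibits metrics case by case. We replace both parts by one observation (Lemma \ref{lemAv}). If a metric makes the vector attached to an edge too long, one can delete that edge, take a metric for the smaller graph, and average. Deleting an edge can produce a new Friedman--Smith obstruction only if that edge lies in a Friedman--Smith cut with four edges. Hence a smallest counterexample is covered by such cuts, and the theorem of \cite{CGHL} follows at once.

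Building metrics inductively, as convex combinations of degenerate forms coming from smaller graphs, is an idea of Alexeev and Brunyate \cite{ab}, who modify a trivalent graph near one edge. The difference here is that we average over the deletions of many edges at once. The reduction of the extension problem to monodromy cones follows \cite{fs}, \cite{abh}, and \cite{CGHL}, and we include its proof. Apart from the definitions, the results we quote are the deformation theory of admissible covers, the Picard--Lefschetz formula, and the general extension criterion for toroidal compactifications (Fact \ref{fctExt}).

\smallskip

The paper is organized as follows. Section \ref{secGraphs} describes the lattice attached to a graph with involution, and Section \ref{secCrit} relates it to the Prym map. Section \ref{secAv} contains the averaging argument, and Section \ref{secSix} completes the proof of the theorem of \cite{CGHL}. Section \ref{secAll} is needed only for the stronger statement.

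\subsection*{Notation}
We work over the complex numbers. Graphs are finite, may have loops and multiple edges, and need not be connected. For a set $S$ of vertices, $\delta(S)$ is the set of edges with exactly one end in $S$. For a lattice $L$ we write $L_\RR=L\otimes\RR$.

\section{Graphs with involution}\label{secGraphs}
In this section we collect the elementary facts about dual graphs that we need. Closely related descriptions of the lattice and of its primitive vectors appear in \cite{abh}, \cite[\S\S 2--3]{vol}, and \cite[\S\S 3, 5]{CGHL}.

\subsection{The anti-invariant lattice}
Let $\tG$ be a graph with an involution $\iota$ that reverses no edge. Let $\Gamma=\tG/\iota$, with edge set $E$. We usually speak of $\Gamma$ alone, the cover being understood. A vertex or edge of $\Gamma$ is \emph{fixed} if it has one preimage, and \emph{free} otherwise. We denote by $T$ the set of fixed vertices. Choose an oriented lift $\tilde e$ of each $e\in E$, let $\tilde e^\vee$ be the dual cochain, and set
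$$
L=L(\Gamma):=H^1(\tG,\ZZ)^-,\qquad x_e:=[\tilde e^\vee-\iota\tilde e^\vee]\in L,
$$
where the superscript denotes the $(-1)$-eigenlattice of $\iota$. The vectors $x_e$ are independent of the choices up to sign, and they span $L_\RR$.

For $F\subseteq E$, let $\Gamma_F$ be obtained by contracting all edges of $\tG$ that do \emph{not} lie above $F$. Contraction is surjective on first homology, so it gives a primitive embedding on first cohomology. Thus
\begin{equation}\label{eqnContr}
L_F:=L(\Gamma_F)=L\cap \RR\langle x_e\rangle_{e\in F}.
\end{equation}
A fixed edge has $x_e=0$, so contracting it changes neither $L$ nor the other vectors. \emph{We therefore contract all fixed edges, and assume from now on that there are none.}

Let $\Gamma-e$ be obtained by deleting the two edges above $e$. Restriction gives a homomorphism
\begin{equation}\label{eqnDel}
\rho_e:L\to L(\Gamma-e),\qquad \ker\rho_e=L\cap\RR x_e,
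\end{equation}
which takes $x_f$ to the corresponding vector of $\Gamma-e$ for $f\neq e$. To find the kernel, represent one of its elements by a cochain supported above $e$ and apply $\frac12(1-\iota)$.

\begin{lem}\label{lemLattice}
The lattice $L$ has the following description.
\begin{enumerate}
\item The real linear relations among the $x_e$ are spanned by one relation for each free vertex $u$, involving only the edges at $u$. If there is no loop at $u$, and the lifts of these edges are chosen to start at the same point above $u$, it reads $\sum_{e\in\delta(u)}x_e=0$.
\item The elements of $L$ are the sums $\sum a_ex_e$ with $a_e\in\frac12\ZZ$ such that $\{e: a_e\notin\ZZ\}=\delta(S)$ for some $S\subseteq T$. In particular, $L$ is generated by the $x_e$ and the vectors $\frac12\sum_{e\in\delta(t)}x_e$, $t\in T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The relations are the coboundaries of anti-invariant functions on the vertices of $\tG$. These functions are spanned by the $1_{\tilde u}-1_{\iota\tilde u}$, with $\tilde u$ above a free vertex.

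(2) An integral cochain $c$ has its class in $L$ if and only if $c+\iota c=d\phi$ for an integral function $\phi$. We may take $\phi$ invariant: averaging $\phi$ shows that $c+\iota c$ is the pull-back of an integral cochain on $\Gamma$ that is exact over $\RR$, hence over $\ZZ$. Write $\phi=\psi+\iota\psi+1_S$ with $\psi$ integral and $S\subseteq T$, and replace $c$ by $c-d\psi$. This shows that $L$ consists of the classes of the integral cochains with $c+\iota c=d1_S$ for some $S\subseteq T$. For such a cochain,
$$
[c]=\tfrac12[c-\iota c]=\sum_e\Bigl(c(\tilde e)-\tfrac12\, d1_S(\tilde e)\Bigr)x_e,
$$
and the integers $c(\tilde e)$ can be prescribed freely.
\end{proof}

\subsection{Friedman--Smith cuts}
A set $D\subseteq E$ of $n\ge1$ edges is an \emph{$FS_n$ cut} if the graph obtained from $\tG$ by deleting the edges above $D$ has two distinct $\iota$-invariant components such that each deleted edge joins one to the other. The images of these components in $\Gamma$ are the \emph{sides} of $D$. Equivalently, up to isolated vertices, $\Gamma_D$ consists of two fixed vertices joined by $n$ edges. By Lemma \ref{lemLattice}, the $x_e$ with $e\in D$ are then linearly independent, and in this basis
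\begin{equation}\label{eqnFS}
L_D=\ZZ^n\cup\left(\ZZ+\tfrac12\right)^n.
\end{equation}
We set $\ell_e:=\frac12x_e$ if $\{e\}$ is an $FS_1$ cut, and $\ell_e:=x_e$ otherwise.

\begin{lem}\label{lemCuts}
Let $e\in E$ and $F\subseteq E$.
\begin{enumerate}
\item The $FS_n$ cuts of $\Gamma_F$ are the $FS_n$ cuts of $\Gamma$ contained in $F$.
\item If $D$ is an $FS_n$ cut of $\Gamma-e$, then $D$ is an $FS_n$ cut of $\Gamma$, or $D\cup\{e\}$ is an $FS_{n+1}$ cut of $\Gamma$.
\item We have $L\cap\RR x_e=\ZZ\ell_e$. Thus $\ell_e$ is zero or primitive.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $(\Gamma_F)_D=\Gamma_D$. For (2), if $e$ joins the two sides of $D$, then the second alternative holds. If not, the two sides stay in distinct components when $e$ is put back, and the first holds. For (3) we may assume that $E=\{e\}$, by \eqref{eqnContr}, and we apply Lemma \ref{lemLattice}. If $e$ is a loop, then $L=\ZZ x_e$. If $e$ is not a loop and has a free end, then $x_e=0$. In the remaining case $\{e\}$ is an $FS_1$ cut, and \eqref{eqnFS} applies.
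\end{proof}

\section{The extension criterion for the Prym map}\label{secCrit}
We now translate the extension problem into a question about the vectors $\ell_e$. The following terminology is borrowed from \cite{ab}; the condition itself is condition (P) of \cite[Thm.~5.6]{CGHL}.

\begin{dfn}
An \emph{edge-minimizing metric} (\emph{emm}) for $\Gamma$ is a positive definite quadratic form $Q$ on $L_\RR$ such that $Q\ge1$ on $L\setminus\{0\}$, and $Q(\ell_e)=1$ whenever $\ell_e\ne0$.
\end{dfn}

By \eqref{eqnContr}, an emm for $\Gamma$ restricts to an emm for each $\Gamma_F$. If $L=0$, the conditions are vacuous.

\subsection{Monodromy}
The cones of the perfect cone decomposition of a lattice $L$ are, by definition, the cones
$$
\sigma(Q)=\RR_{\ge0}\langle \ell^2 : \ell\in L,\ Q(\ell)=1\rangle\subseteq\Sym^2L_\RR,
$$
where $Q$ is positive definite and $Q\geq 1$ on $L\setminus\{0\}$. We use the standard criterion below; see \cite[Thm.~7.29, Rem.~7.30]{nam} or \cite[Ch.~IV, Thm.~5.7]{FC}.

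\begin{fact}\label{fctExt}
Consider a family of principally polarized abelian varieties over the complement of some coordinate hyperplanes in a polydisk, with unipotent monodromies whose logarithms are $N_1,\dots,N_k$. Let $L$ be the lattice of integral vectors in the isotropic subspace $\sum\operatorname{Im}N_i$, and use the polarization to view the $N_i$ as positive semi-definite elements of $\Sym^2L_\RR$. The period map to a toroidal compactification is regular at the origin if and only if all the $N_i$ lie in one cone of the corresponding decomposition.
\end{fact}

Let $\widetilde C\to C$ be an admissible double cover. Its \emph{graph} is the dual graph of $\widetilde C$ with the covering involution, the fixed edges being contracted as above. The base of a miniversal deformation is a polydisk with one coordinate hyperplane for each node of $C$, along which that node and the nodes above it persist \cite{b}. Smoothing nodes contracts the corresponding edges. Consequently, the covers for which $C$ has at least $k$ nodes form a locus of codimension at least $k$, and
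\begin{equation}\label{eqnClosure}
(\widetilde C\to C)\in\oFS_n\iff \text{its graph has an $FS_n$ cut.}
\end{equation}

\begin{pro}[{\cite[Thm.~5.6(2)]{CGHL}}]\label{proCrit}
The map $P_g^P$ is regular at an admissible cover if and only if the graph of the cover has an emm.
\end{pro}

\begin{proof}
Locally $\oR$ is a finite quotient of the miniversal base, so we may test regularity there. Let $\widetilde C_*$ be a nearby smooth covering curve, and let $H=H^1(\widetilde C_*,\ZZ)$ with its intersection form $\langle\ ,\ \rangle$. The Prym variety has lattice $H^-$ and principal polarization $\frac12\langle\ ,\ \rangle$. Collapsing $\widetilde C_*$ onto the dual graph of $\widetilde C$ embeds the cohomology of that graph equivariantly in $H$, as a primitive isotropic sublattice, and takes co-edges to vanishing cocycles. Hence $L$ is a primitive isotropic sublattice of $H^-$.

The vanishing cocycle of a fixed node is invariant, so its monodromy is trivial on $H^-$. For a free edge $e$ and $z\in H^-$, we have $\langle z,\iota\tilde e^\vee\rangle=-\langle z,\tilde e^\vee\rangle$. With the appropriate sign convention, the Picard--Lefschetz formula gives
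$$
N_e(z)=\langle z,\tilde e^\vee\rangle\,\tilde e^\vee+\langle z,\iota\tilde e^\vee\rangle\,\iota\tilde e^\vee=\tfrac12\langle z,x_e\rangle\, x_e .
$$
Thus $N_e=x_e^2\in\Sym^2L_\RR$. By Fact \ref{fctExt}, the Prym map to any toroidal compactification is regular if and only if the $\ell_e^2$ lie in one of its cones. Finally, a positive combination of squares has rank one only if the squares are all proportional. So for primitive $\ell$, we have $\ell^2\in\sigma(Q)$ if and only if $Q(\ell)=1$.
\end{proof}

\subsection{Friedman--Smith covers}
The first two parts of the next lemma are contained in \cite[App.~A]{CGHL}, where the same form is used for $n\ge 4$. The third is needed only in Section \ref{secAll}.

\begin{lem}\label{lemFS}
Let $D$ be an $FS_n$ cut of $\Gamma$.
\begin{enumerate}
\item If $n=2$ or $3$, then $\Gamma$ has no emm.
\item If $n\ge4$, the form making $(x_e)_{e\in D}$ orthonormal is an emm for $\Gamma_D$.
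\item If $n=4$, this is the only emm for $\Gamma_D$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\ge2$, \eqref{eqnFS} shows that $\ell_e=x_e$ for $e\in D$, and (2) is immediate. If $Q$ is an emm, its mean value on the $2^n$ non-zero lattice vectors $\frac12\sum_{e\in D}\varepsilon_ex_e$, $\varepsilon_e=\pm1$, is $n/4$. This proves (1). For $n=4$, all of these values must equal $1$. The functions $\varepsilon_e\varepsilon_f$, indexed by the pairs $\{e,f\}\subseteq D$, are linearly independent, so the $x_e$ are orthogonal.
\end{proof}

\section{Averaging metrics}\label{secAv}
This section contains the main step. We state it first for an arbitrary lattice.

\begin{lem}\label{lemAv}
Let $R$ be a finite set of pairwise non-proportional primitive vectors in a lattice $L$, and let $Q_0$ be a positive definite form with $Q_0\ge1$ on $L\setminus\{0\}$. Suppose that for each $r\in R$ with $Q_0(r)>1$ there is a positive semi-definite form $Q_r$ such that
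$$
Q_r(r)=0,\qquad Q_r=1\ \text{ on } R\setminus\{r\},\qquad Q_r\ge1\ \text{ on } L\setminus\ZZ r .
$$
Then there is a positive definite form $Q$ with $Q\ge1$ on $L\setminus\{0\}$ and $Q=1$ on $R$.
\end{lem}

\begin{proof}
Put $t_r=Q_0(r)-1\ge0$ and, omitting the terms with $t_r=0$, set
\begin{equation}\label{eqnAv}
Q=\frac{Q_0+\sum_r t_rQ_r}{1+\sum_r t_r}.
\end{equation}
At $s\in R$ the numerator is $(1+t_s)+\sum_{r\ne s}t_r$, so $Q(s)=1$. At a primitive vector outside $\pm R$, the form $Q_0$ and all the $Q_r$ are at least $1$, and hence so is $Q$. Every non-zero lattice vector is an integer multiple of a primitive one.
\end{proof}

\begin{rem}
The lemma also reproves the theorem of Melo and Viviani \cite{MV} that matroidal cones are perfect cones. Suppose that every linearly independent subset of $R$ generates a primitive sublattice. The image of $R\setminus\{r\}$ in $L/\ZZ r$ has the same property, so induction on the rank supplies all the forms $Q_r$. If we start with $Q_0>1$ on $L\setminus\{0\}$, then \eqref{eqnAv} takes the value $1$ on $L$ exactly at $\pm R$.
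\end{rem}

\begin{pro}\label{proAv}
Suppose that $\Gamma$ has no $FS_2$ cut, and let $F\subseteq E$. If $\Gamma_F$ has an emm, and $\Gamma-e$ has an emm for every $e\notin F$, then $\Gamma$ has an emm.
\end{pro}

\begin{proof}
Let $R$ consist of the non-zero $\ell_e$, with repetitions up to sign removed. By \eqref{eqnContr} we can write $L=L_F\oplus L'$. Let $Q_0$ be the orthogonal sum of an emm for $\Gamma_F$ and the form making some basis of $L'$ orthonormal. If $r=\ell_e\in R$ has $Q_0(r)>1$, then $e\notin F$, and we let $Q_r$ be the pull-back under $\rho_e$ of an emm for $\Gamma-e$. By \eqref{eqnDel} and Lemma \ref{lemCuts}(3), $\ker\rho_e=\ZZ r$. Hence $Q_r(r)=0$ and $Q_r\ge1$ on $L\setminus\ZZ r$.

Let $\ell_f\in R\setminus\{r\}$. We claim that the non-zero vector $\rho_e(\ell_f)$ is the vector $\ell'_f$ attached to $f$ in $\Gamma-e$. If $\{f\}$ is an $FS_1$ cut of $\Gamma-e$, then by Lemma \ref{lemCuts}(2) and the hypothesis it is one of $\Gamma$, and both vectors equal $\frac12\rho_e(x_f)$. If it is not, then $\rho_e(x_f)=\ell_f'$ is primitive, so $x_f$ is primitive and equals $\ell_f$. Thus $Q_r(\ell_f)=1$, and Lemma \ref{lemAv} applies.
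\end{proof}

\begin{cor}\label{corNoCut}
If $\Gamma$ has no $FS_n$ cut with $n\ge2$, then it has an emm.
\end{cor}

\begin{proof}
By Lemma \ref{lemCuts}(2), the hypothesis passes to each $\Gamma-e$. Use induction on $|E|$, taking $F=\emptyset$.
\end{proof}

Call $\Gamma$ \emph{good} if it has no $FS_2$ or $FS_3$ cut. A \emph{minimal counterexample} is a good graph without an emm that has the fewest edges among all such graphs.

\begin{cor}\label{corMin}
Every edge of a minimal counterexample lies in an $FS_4$ cut.
\end{cor}

\begin{proof}
Let $F$ be the union of the $FS_4$ cuts, and suppose that $F\ne E$. By Lemma \ref{lemCuts}, the graphs $\Gamma_F$ and $\Gamma-e$, for $e\notin F$, are good. They have fewer edges, so each has an emm. Then so does $\Gamma$, by Proposition \ref{proAv}.
\end{proof}

\section{The indeterminacy locus up to codimension six}\label{secSix}
We can now prove the theorem of Casalaina-Martin, Grushevsky, Hulek, and Laza. Write $\partial\oFS_n=\oFS_n\setminus FS_n$.

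\begin{teo}[{\cite[Thm.~7.1]{CGHL}}]\label{teoSix}
For every $g\ge1$,
$$
\oFS_2\cup\oFS_3\subseteq \Ind(P_g^P)\subseteq\oFS_2\cup\oFS_3\cup\partial\oFS_4\cup\dots\cup\partial\oFS_g,
$$
and $\Ind(P_g^P)\setminus(\oFS_2\cup\oFS_3)$ has codimension at least $6$ in $\oR$.
\end{teo}

\begin{proof}
We use \eqref{eqnClosure} and Proposition \ref{proCrit} throughout. The first inclusion is Lemma \ref{lemFS}(1). The map is regular outside $\bigcup_{n\ge2}\oFS_n$ by Corollary \ref{corNoCut}, and on $FS_n$ for $n\ge4$ by Lemma \ref{lemFS}(2). Since $\operatorname{rank}L\le g$, the locus $FS_n$ is empty for $n>g$. This gives the second inclusion.

For the last assertion, we must show that a minimal counterexample $\Gamma$ cannot have at most five edges. Suppose that it does, and discard isolated vertices. As $E\ne\emptyset$, Corollary \ref{corMin} gives an $FS_4$ cut $D$. By Lemma \ref{lemFS}(2) we have $E\neq D$, so $E=D\cup\{e\}$. The edge $e$ lies in a second $FS_4$ cut $D'$, and so is not a loop. Thus one side of $D$ is a fixed vertex, and the other is the edge $e$ with its two ends $v$ and $w$. As there are only three vertices, we may assume that $D'=\delta(v)$. Then $w$ meets only $e$ and one edge $f\in D$. If $w$ were fixed, $\{e,f\}$ would be an $FS_2$ cut. So $w$ is free, and $x_e=\pm x_f$ by Lemma \ref{lemLattice}(1). Hence $L=L_D$, and the emm for $\Gamma_D$ is an emm for $\Gamma$, a contradiction.
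\end{proof}

\section{The indeterminacy locus in all codimensions}\label{secAll}
In this section we show that there is no minimal counterexample of any size. This gives a positive answer to \cite[Question~7.4]{CGHL}.

\begin{teo}\label{teoAll}
Every good graph has an emm. Consequently, for every $g\ge1$,
$$\Ind(P_g^P)=\oFS_2\cup\oFS_3.$$
\end{teo}

We first cut the graph along its $FS_4$ cuts, and then write down a metric for the pieces that cannot be cut further.

\subsection{Gluing along an $FS_4$ cut}
The next lemma is an analogue of the gluing of metrics along $2$-sums and $3$-sums of matroids in \cite[\S 4.2]{MV}.

\begin{lem}\label{lemGlue}
Let $\Gamma$ be connected, let $D$ be an $FS_4$ cut with sides $A_1,A_2$, and put $F_i=D\cup E(A_i)$. If $\Gamma_{F_1}$ and $\Gamma_{F_2}$ have emms, then so does $\Gamma$.
\end{lem}

\begin{proof}
Write $L_i=L_{F_i}$ and $M=L_D$. Each of the generators and relations in Lemma \ref{lemLattice} involves only edges of $F_1$ or only edges of $F_2$. It follows that $L=L_1+L_2$ and $L_{1,\RR}\cap L_{2,\RR}=M_\RR$. By Lemma \ref{lemFS}(3), the two emms restrict to the standard form on $M=\ZZ^4\cup(\ZZ+\frac12)^4$. Let $W_i$ be the orthogonal complement of $M_\RR$ in $L_{i,\RR}$. Declaring
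$$L_\RR=W_1\oplus M_\RR\oplus W_2$$
to be an orthogonal sum defines a positive definite form $Q$ that extends both emms. It remains to check that $Q\ge1$ on $L\setminus(L_1\cup L_2)$.

Every point of $M_\RR$ is at squared distance at most $\frac12$ from $M$. Indeed, if its coordinates are at distances $d_j\in[0,\frac12]$ from $\ZZ$, then its squared distances from $\ZZ^4$ and from $(\ZZ+\frac12)^4$ add up to $\sum_{j=1}^4\bigl(d_j^2+(\frac12-d_j)^2\bigr)\le1$.

Now let $y=y_1+y_2$, with $y_i\in L_i$, lie outside $L_1\cup L_2$. Then $y_i\notin M$. Let $w_i$ be the component of $y_i$ in $W_i$. Subtracting a suitable element of $M$ from $y_i$ gives a non-zero vector of $L_i$ on which $Q$ is at most $Q(w_i)+\frac12$. Hence $Q(w_i)\ge\frac12$, and $Q(y)\ge Q(w_1)+Q(w_2)\ge1$.
\end{proof}

\subsection{Cyclic orders}
In this subsection the involution plays no role. A set $S$ of vertices \emph{separates} $T$ if both $S$ and its complement meet $T$. The proof below uses Lov\'asz's method of splitting off edges in Eulerian graphs \cite{lov}. Its first step, a count of admissible pairs, is of a known kind (cf.~\cite{BGJS}); we include the argument.

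\begin{lem}\label{lemCyc}
Let $\Gamma$ be a bipartite graph with vertex classes $T$ and $U$, and let $t(e)\in T$ denote the end of the edge $e$ in $T$. Suppose that each $u\in U$ has valence at least $2$, and that $|\delta(S)|\ge4$ for every $S$ separating $T$. Then there is a permutation $e\mapsto e^+$ of the edges, whose orbits are the sets $\delta(u)$, $u\in U$, with the following property. For each $S$ with $\emptyset\ne S\subsetneq T$, there are at least $8$ edges $e$ for which $S$ contains exactly one of $t(e)$ and $t(e^+)$.
\end{lem}

\begin{proof}
Double every edge, and write $d(S)$ for the number of edges leaving $S$ in the graph at hand. Then
\begin{equation}\label{eqnEight}
\text{all valences are even, and $d(S)\ge8$ for every $S$ separating $T$.}
\end{equation}
To \emph{split off} two edges $ua,ub$ at $u\in U$ is to replace them by one edge $ab$, possibly a loop. We will split off all edges at $U$ while preserving \eqref{eqnEight}. At every stage, the neighbors of $u$ lie in $T$.

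\smallskip
\emph{Step 1. If \eqref{eqnEight} holds and $u\in U$ has valence $2m>0$, then each edge $ua$ has at least $m$ partners $ub$ with which it can be split off preserving \eqref{eqnEight}.}

Since $d$ is invariant under complements, we need only consider sets $S$ not containing $u$. Call such a set \emph{tight} if it separates $T$ and $d(S)=8$. Splitting lowers $d(S)$ by $2$ if $a,b\in S$, and otherwise leaves it unchanged. All the $d(S)$ are even, so the splitting is allowed unless some tight set contains $a$ and $b$. If no tight set contains $a$, all $2m-1\ge m$ partners are allowed.

Suppose that $S,S'$ are tight and contain $a$. The edge $ua$ joins $S\cap S'$ to the complement of $S\cup S'$, so counting edges gives
$$
d(S\setminus S')+d(S'\setminus S)\le d(S)+d(S')-2=14.
$$
One of the two differences, say $S\setminus S'$, therefore fails to separate $T$. It does not contain $T$, so it is disjoint from $T$; that is, $S\cap T\subseteq S'\cap T$. Then both $S\cap S'$ and $S\cup S'$ separate $T$. The inequality
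$$d(S\cap S')+d(S\cup S')\le d(S)+d(S')=16$$
now shows that $S\cup S'$ is tight. Hence the union $S_a$ of all tight sets containing $a$ is tight. Since $d(S_a\cup\{u\})\ge8=d(S_a)$, at least $m$ of the edges at $u$ end outside $S_a$. Each of these is an allowed partner.

\smallskip
\emph{Step 2.} Treat the vertices $u\in U$ one at a time. Record the splittings at $u$ in an auxiliary graph whose vertices are the original edges at $u$, joining $e$ to $f$ when a copy of $e$ is split off with a copy of $f$. Suppose that this graph is a disjoint union of $m$ paths, as it is initially, with paths of length zero. Then $u$ has valence $2m$, with one remaining edge for each of the two ends of each path. If $m\ge2$, Step 1 gives an end at least two allowed partners, one of which belongs to another path; we join these two paths. If $m=1$, Step 1 allows us to close the path into a cycle through all of $\delta(u)$.

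Orient these cycles, and let $e^+$ be the successor of $e$. The final graph has exactly one edge $t(e)t(e^+)$ for each original edge $e$, and it satisfies \eqref{eqnEight}.
\end{proof}

\subsection{Proof of Theorem \ref{teoAll}}
The second statement follows from the first by \eqref{eqnClosure}, Proposition \ref{proCrit}, and Lemma \ref{lemFS}(1). Suppose that the first fails, and let $\Gamma$ be a minimal counterexample. An orthogonal sum of emms is an emm for a disjoint union, so we may assume that $\Gamma$ is connected.

By Corollary \ref{corMin}, every edge lies in an $FS_4$ cut. In particular, $\Gamma$ has no loops and no bridges, and hence no $FS_1$ cut. Contractions of $\Gamma$ are good, so by Lemma \ref{lemGlue} and minimality, every $FS_4$ cut has a side without edges. Such a side is a fixed vertex. Thus \emph{every edge has an end in $T$}.

Next, $|\delta(S)|\ge4$ whenever $S$ separates $T$. To see this, pick $t\in S\cap T$ and $t'\in T\setminus S$, and a minimal subset $D\subseteq\delta(S)$ whose removal disconnects $t$ from $t'$. Each edge of $D$ joins the component of $t$ in $\Gamma-D$ to that of $t'$. Both components contain a fixed vertex, so their preimages are connected. Hence $D$ is an $FS_n$ cut for some $n$, and we have excluded $n\le3$.

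Subdivide each edge that has both ends in $T$ by a new free vertex. This changes neither $L$ nor the set of vectors $\pm x_e$, and it preserves the bound on $|\delta(S)|$. The graph is now bipartite and satisfies the hypotheses of Lemma \ref{lemCyc}, with $U$ the set of free vertices. Let $e\mapsto e^+$ be the permutation given there. Choose the lifts $\tilde e$ as in Lemma \ref{lemLattice}(1), so that the relations among the $x_e$ are spanned by $\sum_{e\in\delta(u)}x_e=0$, $u\in U$. Set
$$
Q\Bigl(\sum_e a_ex_e\Bigr):=\frac12\sum_e\,(a_e-a_{e^+})^2 .
$$
The differences $a_e-a_{e^+}$ all vanish exactly when $a$ is constant on each $\delta(u)$, that is, when $\sum a_ex_e=0$. So $Q$ is a well-defined positive definite form on $L_\RR$. Since $e^+\ne e$, we have $Q(x_e)=1$.

Let $y=\sum a_ex_e$ be a non-zero element of $L$, with $a$ and $S\subseteq T$ as in Lemma \ref{lemLattice}(2). Thus $a_e\notin\ZZ$ if and only if $t(e)\in S$. If $S$ is neither empty nor all of $T$, then at least $8$ of the differences $a_e-a_{e^+}$ lie in $\ZZ+\frac12$, and $Q(y)\ge\frac12\cdot8\cdot\frac14=1$. Otherwise the differences are integers, not all zero, whose sum is zero. At least two of them are then non-zero, and again $Q(y)\ge1$. In particular each $x_e$ is primitive, so that $x_e=\ell_e$, and $Q$ is an emm. This contradiction completes the proof. \qed

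\end{document}
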